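\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\gS}{\varSigma}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\nr}{nr}

\begin{document}

\title[Common transversals of cubic lattices]
{Common transversals of rotated cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Steinhaus' problem in $3$-space asks for a set that meets every
  congruent copy of $\ZZ^3$ in exactly one point. We show that such a
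  set exists whenever the copies are restricted to finitely many
  orientations, and that the $p$-adic version of the problem is
  solvable without any restriction, for every prime $p$. In
  particular, $m$-partial Steinhaus sets exist for all $m$, which
  disproves a conjecture of Goldstein and Mauldin. The proof uses an
  embedding into a lattice of rank $9$ and class number $1$, and it
  also applies to the root lattices $A_3$ and $D_4$.
\end{abstract}

\maketitle

\section{Introduction and general setting}

Let $\gG$ be a subgroup of an Abelian group $G$. A set $S\subset G$ is
a \emph{transversal} of $\gG$ in $G$ when it contains exactly one
point of each coset of $\gG$. It is a \emph{common transversal} of a
family of subgroups when it is a transversal of each of them. If $\gG$
is a lattice in $\RR^d$, always of full rank, a \emph{Steinhaus set}
for $\gG$ is a common transversal in $\RR^d$ of all lattices $R\gG$
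with $R\in\Or(d,\RR)$.

Two lattices are \emph{commensurate} when their intersection has
finite index in both. The isometries $R$ for which $\gG$ and $R\gG$
are commensurate form the group $\OC(\gG)$ of \emph{coincidence
isometries}, and we write $\gS(R)$ for the index of $\gG\cap R\gG$ in
$\gG$, which is also its index in $R\gG$; see \cite{B,BGHZ} for
background. Such isometries impose finite combinatorial conditions on
a Steinhaus set, and these conditions are the subject of this paper.

The question whether $\ZZ^2$ has a Steinhaus set dates from the 1950s
\cite{Si}. It was answered in the affirmative by Jackson and Mauldin
\cite{JM}. For $\ZZ^d$ with $d\ge 4$, a parity argument gives a
negative answer \cite{GM}. For $\ZZ^3$, there is no measurable
solution \cite{KW,KP}, while the question itself is open.

Goldstein and Mauldin \cite{GM} approached this case as follows. An
\emph{$m$-partial Steinhaus set} is a transversal of $\ZZ^3$ in
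$\frac{1}{m}\ZZ^3$ in which no two points have a distance that occurs
in $\ZZ^3$. A Steinhaus set contains one for each $m\in\NN$. They
found an example for $m=3$ by computer, left the case $m=5$ open, and
conjectured that \emph{no $p$-partial Steinhaus set exists when $p$ is
a sufficiently large prime} \cite[Conj.~3.5]{GM}. This would have
settled the problem. Their evidence is that the conditions are heavily
overdetermined: a random model predicts about $10^{-1438}$ solutions
for $p=11$, and about $\exp(-p^4)$ for large $p$.

We prove that $m$-partial Steinhaus sets nevertheless exist for
\emph{every} $m$ (Theorem~\ref{thm-partial}). More generally, any
finite family of lattices $R\,\ZZ^3$, commensurate or not, has a common
transversal in $\RR^3$ (Theorem~\ref{thm-finite}). Both results derive
from a complete solution of the $p$-adic Steinhaus problem for even
unimodular lattices of rank at most $5$ (Theorem~\ref{thm-local} and
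Corollary~\ref{coro-local}). We do not decide whether a single subset
of $\RR^3$ can serve all orientations at once.

The strategy has a parallel in the work of Baake, Grimm, Heuer and Zeiner
\cite{BGHZ} on the root lattice $A_4$. They place $A_4$ inside the
icosian ring, where class number $1$ attaches a generator to each
coincidence rotation, unique up to units. We use the icosian ring in
its guise as the lattice $E_8$, enlarge it by one dimension, and place
the $p$-adic completion of $\ZZ^3$ inside the completion of the
result. Class number $1$ then attaches a vector, unique up to sign, to
each \emph{coset} of each rotated lattice, and this vector selects a
point of the coset. We draw on finite geometry. Conway,
Kleidman and Wilson \cite{CKW} and Moorhouse \cite{Mo} constructed
ovoids over $\FF_p$ by reducing short vectors of $E_8$ modulo $p$, and
Proposition~\ref{prop-pair} below is an analogue of their construction
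with lattices in place of subspaces.

We begin with two elementary reductions. For a lattice $\gG$ and a
prime $p$, put $\gG_p=\gG\otimes\ZZ_p$ and
$\QQ_p\gG=\gG\otimes\QQ_p$.

\begin{lemma}\label{lem-crt}
  Let $D\subset U$ be lattices in $\RR^d$, and let $\cF$ be a
  non-empty family of lattices between them. Assume that, for each
  prime $p$, the lattices $\gG_p$ with $\gG\in\cF$ have a common
  transversal $S_p$ in $\QQ_p U$. Let $F\subset U$ be a set of
  representatives for the image of\/ $\prod_p (S_p\cap U_p)$ in
  $\prod_p U_p/D_p \simeq U/D$. Then, $F$ is a common transversal of
  $\cF$ in $U$. If $P$ is a half-open fundamental parallelotope of
  $U$, the set $F+P$ is a common transversal of $\cF$ in $\RR^d$.
\end{lemma}
\begin{proof}
For $\gG\in\cF$, the set $S_p\cap U_p$ is a transversal of $\gG_p$ in
$U_p$. In particular, it maps injectively to $U_p/D_p$. The primary
decomposition of the finite group $U/D$ identifies $\gG/D$ with
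$\prod_p\gG_p/D_p$, and a product of transversals is a transversal of
the product. The last claim follows because $P$ is a transversal of
$U$ in $\RR^d$.
\end{proof}

\begin{lemma}\label{lem-glue}
  Let $\cF$ be a finite family of lattices in $\RR^d$, with
  commensurability classes $\cF_1,\dots,\cF_r$. Assume that each
  $\cF_c$ has a common transversal $F_c$ in some lattice $U_c$ that
  contains all its members. Then, $\cF$ has a common transversal in
  $\RR^d$.
\end{lemma}
\begin{proof}
We may assume that $0\in F_c$. Let $D_c$ be the intersection of the
members of $\cF_c$. It is enough to find a common transversal in the
countable group $G=U_1+\dots+U_r$, since we can then add a set of
representatives of $\RR^d/G$ to it.

A \emph{block} is a pair $(c,C)$ with $C\subset G$ a coset of $U_c$.
We choose points of $G$ one at a time, and call the first chosen point
that lies in $C$ the \emph{base point} $t$ of the block. Throughout,
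we maintain the following condition for all blocks:
\begin{equation}\label{eq-block}
  \text{the chosen points in $C$ lie in distinct classes
  $t+z+D_c$ with $z\in F_c$.}
\end{equation}
A block is \emph{full} when all these $\lvert F_c\rvert$ classes are
occupied. In that case, for each $\gG\in\cF_c$, every coset of $\gG$
within $C$ contains exactly one chosen point.

Suppose that finitely many points have been chosen, and that $(c,C)$
is not full. Let $Y$ be one of its vacant classes, or any coset of
$D_c$ in $C$ if there is no base point yet. For $c'\ne c$, the group
$D_c\cap U_{c'}$ has rank less than $d$, so the intersection of $Y$
with any coset of $U_{c'}$ lies in an affine hyperplane. Finitely many
hyperplanes cannot cover $Y$. Hence, there is an $x\in Y$ with
$x\notin s+U_{c'}$ for all points $s$ chosen so far and all $c'\ne c$.
Adding $x$ preserves \eqref{eq-block}, because $x$ becomes the base
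point of every other block that contains it.

Any given block can thus be filled in finitely many steps. Doing so
for the countably many blocks in turn produces the transversal.
\end{proof}

What remains is to find the sets $S_p$, and this is where arithmetic
is needed.

\section{A lattice of rank nine and its arithmetic structure}

For a quadratic form $Q$, we use the bilinear form
$B(x,y)=Q(x+y)-Q(x)-Q(y)$. Duals and determinants refer to $B$. In
Euclidean space, we take $Q(x)=\frac12\lvert x\rvert^2$, so that $B$
is the usual inner product. A lattice over $\ZZ$ or $\ZZ_p$ is
\emph{even} when $Q$ is integral on it, and \emph{unimodular} when it
equals its dual. For odd $p$, every unimodular $\ZZ_p$-lattice is
even. The \emph{hyperbolic plane} $H$ is $\ZZ_p^2$ with
$Q(\alpha,\beta)=\alpha\beta$, and $H^n$ is the orthogonal sum of $n$
copies. We need the following standard classification, see
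\cite[\S\S\,92--93]{OM} or \cite[Ch.~15]{CS}.

\begin{fact}\label{fact-local}
  Up to isometry, an even unimodular $\ZZ_p$-lattice is determined by
  its rank and by its determinant modulo squares of units. For $p=2$,
  it is isometric to $H^n$ or to $H^{n-1}\perp (A_2\otimes\ZZ_2)$ for
  some $n$. \qed
\end{fact}

In particular, $E_8\otimes\ZZ_p\simeq H^4$ for all $p$. The
realisation of $E_8$ by icosians can be found in \cite[Ch.~8]{CS},
though only its quadratic form enters below. Our ambient lattice is
\begin{equation}\label{eq-M}
   M \, = \, E_8 \perp \ZZ u \, , \qquad Q(u)=\tfrac14 \, ,
\end{equation}
which is the dual of the root lattice $E_8\perp A_1$. Since $Q\ge 1$
on the non-zero vectors of $E_8$, the only solutions of $Q(x)=\frac14$
in $M$ are $x=\pm u$. It is classical that $M$ has class number $1$,
compare \cite{Kn}. We recall the argument, as everything rests on it.

\begin{fact}\label{fact-class}
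  If $M'$ is a positive definite lattice with $M'_p\simeq M^{}_p$ for
  all primes $p$, then $M'\simeq M$.
\end{fact}
\begin{proof}
The dual $L$ of $M'$ is even of determinant $2$, and $Q\equiv\frac14$
mod $\ZZ$ on $M'\setminus L$, because these properties can be checked
locally. The lattice $E_7$ is even of determinant $2$, with
$Q\equiv\frac34$ mod $\ZZ$ on $E_7^*\setminus E^{}_7$. Adjoining the
sum of a vector from $M'\setminus L$ and a vector from
$E_7^*\setminus E^{}_7$ to $L\perp E_7$ thus gives an even unimodular
lattice of rank $16$, in which $L$ is the orthogonal complement of
$E_7$. By Witt's theorem \cite{Wi}, the only positive definite
lattices of this kind are $E_8\perp E_8$ and $D_{16}^+$. The root
system $D_{16}$ of the latter has no subsystem of type $E_7$. So we
are in the first case, and $E_7$ lies in one of the two summands. Its
complement $L$ is the orthogonal sum of $E_8$ and a lattice of rank
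$1$ and determinant $2$, whence $M'=L^*\simeq M$.
\end{proof}

Now fix a prime $p$, and define
\begin{equation}\label{eq-X}
   X \, = \, \bigl\{ x\in \ZZ[\tfrac1p]\, M \mid Q(x)=\tfrac14 \bigr\}
   \, \subset \, \QQ_p M \, .
\end{equation}

\begin{prop}\label{prop-pair}
  Every $\ZZ_p$-lattice $N\subset\QQ_p M$ that is isometric to $M_p$
  contains exactly two elements of $X$, and they differ by a sign.
\end{prop}
\begin{proof}
The group $M'=N\cap\ZZ[\frac1p]\,M$ is a lattice in the positive
definite space $\QQ M$, with completions $M'_p=N$ and
$M'_{\ell}=M^{}_{\ell}$ for all primes $\ell\ne p$. By
Fact~\ref{fact-class}, it is isometric to $M$. Since $N\cap X$ is the
set of solutions of $Q(x)=\frac14$ in $M'$, the claim follows.
\end{proof}

\section{Local Steinhaus sets via short vectors}

Let $\gL$ be a $\ZZ_p$-lattice in a non-degenerate quadratic space
$V=\QQ_p\gL$. In analogy to the Euclidean case, a \emph{Steinhaus set}
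for $\gL$ is a set $S\subset V$ that meets $y+g\gL$ in exactly one
point, for all $y\in V$ and $g\in\Or(V)$. Our aim is to encode these
cosets by lattices to which Proposition~\ref{prop-pair} applies.

By Fact~\ref{fact-local}, we can write
\[
   E_8\otimes\ZZ_p \, = \, \gL \perp (\ZZ_p e_0\oplus\ZZ_p f_0)\, ,
   \qquad \gL\simeq H^3 ,
\]
with $Q(e_0)=Q(f_0)=0$ and $B(e_0,f_0)=1$. Put $V=\QQ_p\gL$. In the
orthogonal complement of $V$ in $\QQ_p M$, we pass to the basis
\begin{equation}\label{eq-basis}
   e \, = \, p\, e_0 \, , \qquad
   f \, = \, \tfrac1p\,(f_0-e_0+2u) \, , \qquad
   w \, = \, u-e_0 \, .
\end{equation}
With $B(u,u)=\frac12$, one checks that $Q(e)=Q(f)=0$, $B(e,f)=1$,
$Q(w)=\frac14$ and $B(w,e)=B(w,f)=0$. If
$(v,\alpha,\beta,\gamma)$ stands for $v+\alpha e+\beta f+\gamma w$,
with $v\in V$, we thus have
\begin{equation}\label{eq-coord}
   Q(v,\alpha,\beta,\gamma) \, = \, Q(v)+\alpha\beta+\tfrac14\gamma^2
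   \qquad\text{and}\qquad
   u \, = \, \bigl(0,\tfrac1p,0,1\bigr) .
\end{equation}
For $y\in V$, the Eichler transformation
\[
   T_y (v,\alpha,\beta,\gamma) \, = \,
   \bigl(v+\beta y,\; \alpha-B(v,y)-\beta\, Q(y),\; \beta,\; \gamma\bigr)
\]
is an isometry of $\QQ_p M$ with inverse $T_{-y}$, and it fixes $u$.
Given $y\in V$ and $g\in\Or(V)$, consider the two lattices
\begin{equation}\label{eq-N}
\begin{split}
   N(y,g) \, & = \, T_y\bigl( g\gL\oplus\ZZ_p\, e\oplus\ZZ_p\, f
                 \oplus\ZZ_p\, w\bigr) , \\
   N'(y,g) \, & = \, T_y\bigl( g\gL\oplus p^{-1}\ZZ_p\, e\oplus
                 p\,\ZZ_p\, f\oplus\ZZ_p\, w\bigr) .
\end{split}
\end{equation}
Both are isometric to $H^4\perp\ZZ_p w$, hence to $M_p$. The basis
\eqref{eq-basis} was chosen so that, for \emph{all} $y$ and $g$, the
vector $u$ lies in $N'(y,g)$ but not in $N(y,g)$. This has the
following consequence, which is the key step.

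\begin{lemma}\label{lem-unit}
  If $x=(v,\alpha,\beta,\gamma)$ lies in $X\cap N(y,g)$, then $\beta$
  is a unit of\/ $\ZZ_p$.
\end{lemma}
\begin{proof}
As $T_y$ does not change the third coordinate, we have
$\beta\in\ZZ_p$. If $\beta\in p\,\ZZ_p$, Eq.~\eqref{eq-N} shows that
$x\in N'(y,g)$. This lattice also contains $u\in X$, so $x=\pm u$ by
Proposition~\ref{prop-pair}. This contradicts $u\notin N(y,g)$.
\end{proof}

We may therefore divide by $\beta$. Define
\[
   X^{\circ} \, = \, \bigl\{ (v,\alpha,\beta,\gamma)\in X \mid
   \beta\in\ZZ_p^{\times},\ \gamma\in 1+2\,\ZZ_p \bigr\}
   \qquad\text{and}\qquad
   s(v,\alpha,\beta,\gamma) \, = \, \frac{v}{\beta}\, \in \, V .
\]
Note that $1+2\,\ZZ_p=\ZZ_p$ for odd $p$. For all $p$, the condition
on $\gamma$ is equivalent to $\frac14(1-\gamma^2)\in\ZZ_p$.

\begin{lemma}\label{lem-coset}
  An element $x\in X$ lies in $N(y,g)$ if and only if
  $x\in X^{\circ}$ and $s(x)\in y+g\gL$.
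\end{lemma}
\begin{proof}
Let $x=(v,\alpha,\beta,\gamma)$, and write
$T_{-y}\,x=(v-\beta y,\alpha',\beta,\gamma)$. By definition,
$x\in N(y,g)$ means that $v-\beta y\in g\gL$ and
$\alpha',\beta,\gamma\in\ZZ_p$. From $Q(T_{-y}\,x)=\frac14$, we obtain
\begin{equation}\label{eq-alpha}
   \alpha'\beta + Q(v-\beta y) \, = \, \tfrac14\,(1-\gamma^2)\, .
\end{equation}
If $x\in N(y,g)$, then $\beta$ is a unit by Lemma~\ref{lem-unit}, and
the left-hand side of \eqref{eq-alpha} is integral because $g\gL$ is
even. So $x\in X^{\circ}$ and $s(x)-y=\beta^{-1}(v-\beta y)\in g\gL$.

Conversely, let $x\in X^{\circ}$ and $s(x)\in y+g\gL$. Then,
$v-\beta y\in g\gL$ and $\beta,\gamma\in\ZZ_p$. Eq.~\eqref{eq-alpha}
gives $\alpha'\beta\in\ZZ_p$, hence $\alpha'\in\ZZ_p$, and thus
$x\in N(y,g)$.
\end{proof}

\begin{theorem}\label{thm-local}
  For every prime $p$, the set $S=s(X^{\circ})$ is a Steinhaus set for
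  $\gL\simeq H^3$. Any two distinct points $a,b\in S$ satisfy
  $Q(a-b)\notin\ZZ_p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-coset}, one has
$S\cap(y+g\gL)=s\bigl(X\cap N(y,g)\bigr)$. This is a single point, by
Proposition~\ref{prop-pair} together with $s(-x)=s(x)$.

Suppose that $a\ne b$ and $Q(a-b)=c\in\ZZ_p$. The non-zero vector
$(1,c)\in H$ has the same value of $Q$. By Witt's extension theorem,
$a-b\in g\gL$ for some $g\in\Or(V)$. Then, $b+g\gL$ contains two
points of $S$, which is impossible.
\end{proof}

\begin{coro}\label{coro-local}
  For every prime $p$, every even unimodular $\ZZ_p$-lattice $\gL_1$
  of rank at most\/ $5$ has a Steinhaus set. It can be chosen such
  that $Q(a-b)\notin\ZZ_p$ for any two distinct points $a,b$ of it.
\end{coro}
\begin{proof}
There is an even unimodular lattice $\gL_2$ with
$\gL_1\perp\gL_2\simeq H^3$, by Fact~\ref{fact-local}. Indeed, for odd
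$p$, one takes a diagonal lattice of the complementary rank and of
suitable determinant. For $p=2$, the rank of $\gL_1$ is at most $4$,
and one of the two lattices of the complementary rank has the required
determinant.

Identify $\gL$ with $\gL_1\perp\gL_2$, and put $V_1=\QQ_p\gL_1$. Let
$S_1$ be the image of $S\cap(V_1+\gL_2)$ under the orthogonal
projection to $V_1$. For $y\in V_1$ and $g\in\Or(V_1)$, the preimage
of $y+g\gL_1$ in $V_1+\gL_2$ is $y+(g\gL_1\perp\gL_2)$, which contains
exactly one point of $S$. So $S_1$ is a Steinhaus set for $\gL_1$. On
$V_1+\gL_2$, the projection preserves $Q$ modulo $\ZZ_p$, which gives
the second claim.
\end{proof}

\section{Partial Steinhaus sets and common transversals}

We can now return to Euclidean space. For odd $p$,
Corollary~\ref{coro-local} applies to $\ZZ_p^3$. At the prime $2$,
there is nothing to construct. A sum of three squares in $\ZZ_2$ is
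divisible by $4$ only when all three are even, so that
\begin{equation}\label{eq-two}
   \ZZ_2^3 \, = \, \{ x\in\QQ_2^3 \mid B(x,x)\in\ZZ_2 \}\, .
\end{equation}

\begin{theorem}\label{thm-partial}
  For every $m\in\NN$, there is a transversal $F$ of\/ $\ZZ^3$ in
  $\frac1m\ZZ^3$ such that $\lvert a-b\rvert^2\notin\ZZ$ for all
  distinct $a,b\in F$. In particular, $m$-partial Steinhaus sets exist
  for all $m$, and the conjecture of Goldstein and Mauldin is false.
\end{theorem}
\begin{proof}
For odd $p$, let $S_p$ be the set that Corollary~\ref{coro-local}
provides for $\ZZ_p^3$, and let $S_2$ be any transversal of $\ZZ_2^3$
in $\QQ_2^3$. For every $p$, a non-zero difference $x$ of two points
of $S_p$ then satisfies $B(x,x)\notin\ZZ_p$, where we use
Eq.~\eqref{eq-two} for $p=2$.

Apply Lemma~\ref{lem-crt} with $U=\frac1m\ZZ^3$, $D=m\ZZ^3$ and
$\cF=\{\ZZ^3\}$. If $a,b\in F$ are distinct, there is a prime $p$ such
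that $a-b$ is congruent modulo $D_p$ to a non-zero difference of two
points of $S_p\cap U_p$. For $x\in U_p$, the class of $B(x,x)$ modulo
$\ZZ_p$ depends only on $x+D_p$. Consequently,
$\lvert a-b\rvert^2\notin\ZZ_p$.
\end{proof}

\begin{remark}\label{rem-explicit}
When $m=p$ is an odd prime, only the $p^6$ points of $S$ in
$\frac1p\gL$ are needed, and they are easy to list. They come from
vectors $x=\frac1p\bigl(z+(2i-p)u\bigr)$ with $z\in E_8$ and
$i\in\ZZ$. Unwinding the definitions, one finds the points
\[
   \frac{z^{}_V}{p\, B(z,e_0)} \qquad\text{with}\qquad
   0<i<p \, , \quad Q(z)=i\,(p-i) \, , \quad
   B(z,e_0)\equiv i \bmod p \, ,
\]
where $z^{}_V$ is the component of $z$ in $V$. There is a classical
identity behind the count. The lattice $E_8$ has $240\,\sigma_3(n)$
vectors with $Q=n$. Up to the symmetry $(z,i)\mapsto(-z,p-i)$, the
number of solutions of the first two conditions is thus
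\[
   120\sum_{i=1}^{p-1}\sigma_3(i)\,\sigma_3(p-i) \, = \,
   \sigma_7(p)-\sigma_3(p) \, = \, p^7-p^3 .
\]
This is also the size of the quadric $Q=-1$ in $E_8/pE_8$, on which
the classes $z/i$ lie, and $p^6$ of its points satisfy
$B(\,\cdot\,,e_0)=1$. Closely related sets of vectors occur in
Moorhouse's ovoids \cite{Mo}.
\end{remark}

The method is not limited to $\ZZ^3$. The three \emph{cubic lattices}
are $\ZZ^3$, the face centred lattice
$A_3=\{x\in\ZZ^3\mid B(x,x)\in 2\ZZ\}$, and its dual, the body centred
lattice $A_3^*$. In $4$-space, we consider the maximal orders of
definite quaternion algebras over $\QQ$, viewed as lattices with $Q$
the reduced norm $\nr$. The Hurwitz order, which gives the root
lattice $D_4$, is the first example.

\begin{theorem}\label{thm-finite}
  Let $\gG\subset\RR^d$ be a cubic lattice $(d=3)$, or a maximal order
  of a definite quaternion algebra over $\QQ$ $(d=4)$.
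  \begin{enumerate}
  \item For each $m\in\NN$, the lattices $R\gG$ with $R\in\OC(\gG)$
    and $\gS(R)\mid m$ have a common transversal in $\RR^d$ that is a
    union of $m^d$ half-open parallelotopes.
  \item For arbitrary $R_1,\dots,R_n\in\Or(d,\RR)$, there is a subset
    of\/ $\RR^d$ that meets every translate of each of the lattices
    $R_1\gG,\dots,R_n\gG$ in exactly one point.
  \end{enumerate}
\end{theorem}
\begin{proof}
We first show that $\gG_p$ has a Steinhaus set $S_p$ for every $p$. If
$\gG_p$ is even unimodular, this is Corollary~\ref{coro-local}. If
$\gG_p$ is invariant under all isometries of $\QQ_p\gG$, any
transversal will do. One of these two cases always applies. For a
cubic lattice, $\gG_p=\ZZ_p^3$ when $p$ is odd, while
Eq.~\eqref{eq-two} shows the invariance of $\ZZ_2^3$, hence that of
$A_3\otimes\ZZ_2$ and of its dual. For a maximal order, we use the
local structure theory \cite[Ch.~II]{V}. At a split prime, $\gG_p$ is
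isomorphic to the ring of $2\times 2$ matrices over $\ZZ_p$, with
$Q=\det$, and thus isometric to $H^2$. At a ramified prime,
$\gG_p=\{x\mid\nr(x)\in\ZZ_p\}$ is invariant.

Any $R\in\OC(\gG)$ maps $\QQ\gG$ to itself, and so extends to an
isometry of $\QQ_p\gG$. Therefore, $S_p$ is a transversal of
$(R\gG)_p$. If $\gS(R)$ divides $m$, one has
$m\gG\subset R\gG\subset\frac1m\gG$. Lemma~\ref{lem-crt} now gives a
common transversal of these lattices in $U=\frac1m\gG$, necessarily
with $m^d$ points, and the first claim follows.

For the second claim, note that the commensurability class of $R_j\gG$
within the given family is the image under $R_j$ of finitely many
lattices $R\gG$ with $R\in\OC(\gG)$. If $m$ is a common multiple of
their indices $\gS(R)$, we have just seen that this class has a common
transversal in $\frac1m R_j\gG$. Lemma~\ref{lem-glue} completes the
proof.
\end{proof}

For other lattices of small rank, only the primes that divide the
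determinant can cause an obstruction.

\begin{coro}\label{coro-coprime}
  Let $\gG\subset\RR^d$ be an even lattice with $d\le 5$. Then, the
  first claim of Theorem~$\ref{thm-finite}$ holds for all $m$ that are
  coprime to the determinant of $\gG$. In particular, it holds for the
  root lattice $A_4$ whenever $5\nmid m$.
\end{coro}
\begin{proof}
If $p\mid m$, the lattice $\gG_p$ is even unimodular, and
Corollary~\ref{coro-local} applies. If $p\nmid m$, one has
$(R\gG)_p=\gG_p$ for all $R$ in question. Now use Lemma~\ref{lem-crt}
with $D=m\gG$ and $U=\frac1m\gG$.
\end{proof}

\section{Related results and outlook}

Common transversals of finitely many lattices of equal covolume have
mainly been studied in the measurable setting, up to null sets. They
exist for any two such lattices \cite{HW}, and for any finite number
when the sum of the dual lattices is direct \cite{Ko}; see \cite{La}
for recent related work. Commensurate families form the opposite
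extreme. There, the question is one about subgroups of a finite
Abelian group, and it is already non-trivial for three subgroups
\cite{LS}. The transversals in the first part of
Theorem~\ref{thm-finite} are bounded Borel sets. No measurability is
claimed in the second part, where Lemma~\ref{lem-glue} uses the axiom
of choice.

In $4$-space, Theorem~\ref{thm-finite} holds for $D_4$, but not for
$\ZZ^4$. The three lattices strictly between $D^{}_4$ and $D_4^*$ are
all congruent to $\ZZ^4$, and their union is $D_4^*$. A common
transversal would have two points in $D_4^*$, whose difference lies in
one of the three lattices. This is a version of the parity argument
from \cite{GM}. For $A_4$, the only missing ingredient is a Steinhaus
set at the ramified prime $5$.

Some bound on the rank is also necessary in Theorem~\ref{thm-local},
because $H^4$ has no Steinhaus set for $p=2$. To see this, consider
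$U=\frac{1}{\sqrt2}E_8$, where $2Q$ induces a split quadratic form on
$U/2U\simeq\FF_2^8$. Each singular vector lies in a totally singular
subspace of dimension $4$. The preimage of such a subspace in $U$ is
even and unimodular, hence congruent to $E_8$. A common transversal of
these lattices, or of their $2$-adic completions, would give $16$
points of $\FF_2^8$ with non-singular differences. After moving one of
them to $0$, the Gram matrix of the other $15$ has entries $0$ on the
diagonal and $1$ elsewhere. Its rank is at least $14$, which is
impossible in dimension $8$. This is the usual rank argument against
ovoids over $\FF_2$, and it also shows that Theorem~\ref{thm-finite}
fails for $E_8$.

As for Steinhaus' problem in $3$-space itself,
Theorem~\ref{thm-finite} shows that a negative answer cannot be
obtained from finitely many orientations. A positive answer does not
follow, because the sets $F$ of Theorem~\ref{thm-partial} only
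approximate $p$-adic points, and need not stabilise as $m$ grows. If
$S\subset\RR^3$ were a Steinhaus set for $\ZZ^3$, then
$S\cap\ZZ[\frac1p]^3$ would be one for $\ZZ_p^3$, since $\ZZ^3$ has
class number $1$. The next question is thus whether, for odd $p$, the
lattice $\ZZ_p^3$ has a Steinhaus set that consists of
\emph{rational} points.

\end{document}
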